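\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title{Uniqueness and symmetry breaking in the disordered region
       of the planar Blume--Emery--Griffiths model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{Abstract}
{\it We study the Blume--Emery--Griffiths model on the square lattice in its
disordered region, where the only ground state is the configuration of zeros.
Uniqueness of the Gibbs measure at all temperatures is known in the part of this
region where the biquadratic coupling $y$ is at most $-1$, and the question has been
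left open for $y>-1$. We prove uniqueness and exponential weak mixing at all
temperatures for $y\le 1$, a range which contains the Blume--Capel model. We further
show that the spin-flip symmetry is broken somewhere in the disordered region exactly
when $y>3$, so that uniqueness does not hold in the whole region. For $1<y\le3$ and
each temperature we obtain uniqueness for all but countably many values of the
crystal field. The proofs rest on a bond representation in which the plus spins
become an independent colouring with probabilities at most one half.}

\section{Introduction}

The Blume--Emery--Griffiths (BEG) model \cite{BEG} is a lattice system of spins with
values $-1,0,+1$, originally devised to describe helium mixtures. Besides the
temperature it has two parameters, a crystal field $x$ and a biquadratic coupling $y$.
It contains the Blume--Capel model \cite{Bl,Ca} at $y=0$ and the three-state Potts
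model at $(x,y)=(-2,3)$, see \cite{BW}. Its ground states divide the $(x,y)$-plane
into a ferromagnetic, an antiquadrupolar and a {\it disordered} region. In the last
one, denoted by ${\cal D}$, the unique ground state is identically zero. At a fixed
point of ${\cal D}$ the Gibbs measure is therefore unique at both very low and very
high temperatures. The difficulty lies between these extremes, because non-zero spins
come in two kinds and their entropy may outweigh their energy.

Uniqueness at all temperatures was first obtained in parts of ${\cal D}$ lying away
from its boundary, by Dobrushin's criterion \cite{Li} and by polymer expansions
\cite{LLP}. On the square lattice it was recently proved at the corner $(0,-1)$ of
${\cal D}$ \cite{BPSS} and then on the whole part of ${\cal D}$ with $y\le-1$
\cite{Rep}. The concluding section of \cite{Rep} leaves open the remaining part
$y>-1$. There equal non-zero spins attract each other, and ${\cal D}$ borders on the
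ferromagnetic region. Close to this border the model is strongly coupled, and
the behaviour on the border itself has been determined at low temperatures by
perturbative methods \cite{BS}. One cannot hope for an argument valid in all
dimensions, since the corner $(0,-1)$ is ordered at low temperatures when the
dimension is large, see the discussion in \cite{Rep}.

Our aim is to answer the question for $y>-1$ on the square lattice. The answer depends
on $y$. For $y\le1$ it is positive, up to and including the ferromagnetic border
(Theorem \ref{UNIQ}). For $y>3$ it is negative (Theorem \ref{ORDER}). The value $3$
is the exact threshold for spontaneous magnetisation, because for $y\le3$ every Gibbs
measure in ${\cal D}$ is invariant under the spin flip (Theorem \ref{SYMM}). One point
is not fully resolved. For $1<y\le 3$ we prove uniqueness only outside a countable set
of values of $x$ at each temperature.

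The positive results come from a single percolation statement, Theorem \ref{PERC}. We
regard the model as a three-state Potts model with an extra repulsion between plus and
minus spins, and apply the Edwards--Sokal construction \cite{ES} to the Potts part
only. Turning a bond cluster from plus to zero then never lowers the weight of a
configuration. This excludes infinite bond clusters of plus spins, much as for Potts
models in external fields \cite{BBCK}. It also shows that, given the bonds and the
minus spins, the finite clusters are coloured plus independently with probabilities at
most $1/2$. To such a colouring we apply Zhang's planar argument, in the symmetry-free
form due to Glazman, Harel and Zelesko \cite{GHZ}.

We proceed as follows. Section \ref{MODEL} introduces the model and Section
\ref{BONDS} sets up two bond representations. The results are stated in Section
\ref{RES}. The percolation theorem is proved in Section \ref{PPERC} and applied in
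Section \ref{PUNIQ}, while Section \ref{PORDER} deals with $y>3$. The proof of a
sharpness lemma, needed only for the exponential rate of mixing, is postponed to
Section \ref{PSHARP}.

\section{The BEG model in the plane and its disordered region}\label{MODEL}

Put $\Lambda_n=[-n,n]^2\cap\Z^2$ and $R_n=\{v\in\Z^2:\|v\|_\infty=n\}$. For a finite
$\Lambda\subset\Z^2$ let $\partial\Lambda$ be its outer boundary and $E_\Lambda$ the
set of nearest-neighbour edges with at least one endpoint in $\Lambda$. Paths and
clusters always refer to nearest neighbours, and the spin values are abbreviated to
$-,0,+$. The formal Hamiltonian is
\begin{equation}\label{HAM}
 H(\sigma)=-\sum_{uv}\left[\sigma_u\sigma_v+y\,\sigma_u^2\sigma_v^2
   +x\,(\sigma_u^2+\sigma_v^2)\right],\qquad \sigma\in\{-1,0,1\}^{\Z^2},
\end{equation}
with the sum taken over edges, and the disordered region is
$$ {\cal D}=\{(x,y):\ x<0,\ 1+2x+y<0\}. $$
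From now on $y\ge-1$, so that the first inequality follows from the second.

Fix an inverse temperature $\beta\in(0,\infty)$ and put
\begin{equation}\label{ABZ}
 a=e^{-\beta(1+y)/2}\le 1,\qquad b=e^{-2\beta}<1,\qquad z=e^{2\beta(1+2x+y)} .
\end{equation}
Since each site has four neighbours, the Boltzmann weight can be written as
$\prod_v z_{\sigma_v}\prod_{uv}w(\sigma_u,\sigma_v)$, where $z_0=1$, $z_+=z_-=z$ and
$w$ is the symmetric function
$$ w(c,c)=1,\qquad w(0,\pm)=a,\qquad w(+,-)=b . $$
The parameter ranges that will concern us are
\begin{equation}\label{RANGES}
 1+2x+y\le0\iff z\le1,\qquad y\le1\iff b\le a^2,\qquad y\le3\iff b\le a .
\end{equation}
In places we allow two different activities $z_+,z_->0$.

We write $\mu^\xi_\Lambda$ for the Gibbs distribution in $\Lambda$ with boundary
condition $\xi$, and $\mu_\Lambda^+,\mu^0_\Lambda,\mu^-_\Lambda$ when $\xi$ is
constant. Gibbs measures are defined by the DLR equations. All weights are positive,
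so Gibbs measures have finite energy: given the spins outside a finite set, every
configuration inside it has positive probability. We use two standard facts from
\cite{Ge}. A Gibbs measure conditioned on a tail event is a Gibbs measure. If the
pressure, which is convex in $\log z$, is differentiable in this variable, then all
translation invariant Gibbs measures give the same mean to $\sigma_0^2$.

\paragraph{Recolouring at surface cost}
Let $X$ be the spin configuration in $\Lambda_n$, possibly together with bond
variables on the edges inside $\Lambda_n$, sampled from a kernel depending only on
these spins. Let $W(X)$ be the Boltzmann weight of the spins with free boundary
conditions, multiplied by the conditional probability of the bonds if they are present.

\begin{lemma}\label{SURF}
 Let $\Phi$ be an at most $m$-to-one map of the set $\{W>0\}$ into itself. Then under
 every Gibbs measure
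 $$ \E\log\frac{W(\Phi X)}{W(X)}\le\log m+(8n+4)\log\frac1{\min(a,b)} . $$
\end{lemma}
There are $8n+4$ edges leaving $\Lambda_n$, each of weight between $\min(a,b)$ and
$1$. By the DLR equations, $\P(X=s)\le\min(a,b)^{-8n-4}\,W(s)/\sum_{s'}W(s')$. Hence
$\E[W(\Phi X)/W(X)]\le m\min(a,b)^{-8n-4}$, and Jensen's inequality gives the lemma.
$\Box$

\paragraph{Monotonicity of the spins}
A non-negative weight $p$ on a finite product of chains is {\it log-supermodular} if
$p(s\vee s')p(s\wedge s')\ge p(s)p(s')$ for all $s,s'$. We recall the following
consequence of the four functions theorem \cite{AD}, which contains the FKG and Holley
inequalities. If some coordinates are conditioned to lie in prescribed intervals, the
resulting probability measure is positively associated, and it increases
stochastically when the endpoints of these intervals increase. Stochastic order is
denoted by $\preceq$.

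With the order $-<0<+$, the function $w$ is log-supermodular as soon as its four
adjacent $2\times2$ minors are non-negative. These minors equal $1-a^2$ and $a^2-b$.
Thus for $b\le a^2$, and any $z_\pm$, the measures $\mu_\Lambda^\xi$ increase with
$\xi$. It follows that $\mu^+_\Lambda$ decreases with $\Lambda$ to a translation
invariant Gibbs measure $\mu^+$.

\section{Two bond representations}\label{BONDS}

\subsection{Potts bonds}\label{POTTS}

Assume that $b\le a$, with $z_\pm$ arbitrary. Given $\sigma$, open each edge whose
endpoints carry equal spins independently with probability $1-a$, and keep all other
edges closed. Call the resulting configuration $\omega$. In the joint weight of
$(\sigma,\omega)$ an edge $uv$ contributes
\begin{equation}\label{JOINT}
 (1-a)\,\ind\{\sigma_u=\sigma_v\}\ \mbox{ if it is open},\qquad
 a\,(b/a)^{\ind\{\sigma_u\sigma_v=-1\}}\ \mbox{ if it is closed}.
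\end{equation}
Spins are constant on $\omega$-clusters. For a finite set $C$ of sites, let $m(C)$ be
the number of edges joining $C$ to minus spins. A {\it cell} is a finite
$\omega$-cluster whose spin is $0$ or $+$. Let ${\cal G}$ be the $\sigma$-field
generated by $\omega$, by the set of minus spins and by the spins of the infinite
$\omega$-clusters.

\begin{lemma}\label{CELLS}
 Under any Gibbs measure, conditionally on ${\cal G}$ the spins of the cells are
 independent, and a cell $C$ has spin $+$ with probability $r(C)/(1+r(C))$, where
 $r(C)=z_+^{|C|}(b/a)^{m(C)}$.
\end{lemma}
Indeed, by (\ref{JOINT}) a closed edge between two sites with spins in $\{0,+\}$ has
weight $a$ whatever these spins are. Changing a cell $C$ from $0$ to $+$ therefore
multiplies the weight by $r(C)$. Apply the DLR equations in a large box. Given
${\cal G}$ and the spins of all other cells, any finite family of cells has the
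product law stated in the lemma. This law is ${\cal G}$-measurable, which proves the
claim. $\Box$

\subsection{Sign bonds}\label{SIGN}

Assume now that $b\ge a^2$ and $z_+=z_-=z$. In place of the spin monotonicity we use a
diluted random-cluster representation, of the kind studied for the Blume--Capel model
in \cite{BC,GG}. Put $\tau_v=\sigma_v^2$. Given $\sigma$, open each edge with equal
{\it non-zero} spins independently with probability $1-b$, and call the resulting
configuration $\eta$. The joint weight does not change when a finite $\eta$-cluster
is flipped. So, as in Lemma \ref{CELLS}, given $(\tau,\eta)$ the finite
$\eta$-clusters with $\tau=1$ carry independent fair signs.

Let $\phi^\xi_\Lambda$ be the law of $(\tau,\eta)$ on $\Lambda$ and $E_\Lambda$ under
$\mu^\xi_\Lambda$, and let $\phi_\mu$ be the law of $(\tau,\eta)$ under a Gibbs measure
$\mu$. Consider on $\{0,1\}^{\Lambda\cup\partial\Lambda}\times\{0,1\}^{E_\Lambda}$ the
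weight
\begin{equation}\label{PSI}
 \psi(\tau,\eta)=2^{k(\eta)}\prod_{v\in\Lambda}(2z)^{\tau_v}
   \prod_{uv\in E_\Lambda}g(\tau_u,\tau_v,\eta_{uv}).
\end{equation}
Here $k(\eta)$ counts the $\eta$-clusters not meeting $\partial\Lambda$, isolated sites
included, and
$$ g(0,0,0)=1,\quad g(1,0,0)=g(0,1,0)=a,\quad g(1,1,0)=b,\quad g(1,1,1)=1-b, $$
with $g=0$ otherwise. Summing over signs shows that $\phi^\xi_\Lambda$ is obtained from
$\psi$ by fixing $\tau=\xi^2$ on $\partial\Lambda$ and conditioning on the decreasing
event that no open path joins boundary sites of opposite signs.

\begin{lemma}\label{MONO}
 Let $\Lambda\subset\Lambda'$ be finite and $\xi$ arbitrary. Then
 \begin{description}
  \item{\bf (M1)} $\phi^\xi_\Lambda\preceq\phi^+_\Lambda$;
  \item{\bf (M2)} $\phi^0_\Lambda\preceq\phi^\xi_\Lambda(\,\cdot\mid
        \mbox{all edges between $\Lambda$ and $\partial\Lambda$ are closed})$;
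  \item{\bf (M3)} $\phi^0_\Lambda\preceq\phi^0_{\Lambda'}$ and
        $\phi^+_{\Lambda'}\preceq\phi^+_\Lambda$ on $\Lambda$ and $E_\Lambda$.
 \end{description}
\end{lemma}
To see this, recall that $k$ is supermodular. The only incomparable pair in the support
of $g$ is $(1,0,0),(0,1,0)$, and $g(1,1,0)g(0,0,0)=b\ge a^2$. Hence $\psi$ is
log-supermodular. Dropping the decreasing conditioning and then raising $\tau$ to $1$
on $\partial\Lambda$ gives {\bf (M1)}. In {\bf (M2)} the sign constraint is void, and
both measures are obtained from $\psi$ by closing the boundary edges and fixing
boundary values of $\tau$, namely $0$ and $\xi^2$. Finally, $\phi_\Lambda^0$ is
$\phi^0_{\Lambda'}$ conditioned on the decreasing event that $\tau$ vanishes on
$\Lambda'\setminus\Lambda$, while $\phi^+_{\Lambda'}$ restricts to a mixture of the
measures $\phi^\xi_\Lambda$. This gives {\bf (M3)}. $\Box$

\medskip
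By {\bf (M3)} the limits $\phi^0$ and $\phi^+$ as $\Lambda\uparrow\Z^2$ exist and are
translation invariant. Each of them equals $\phi_\mu$ for some translation invariant
Gibbs measure $\mu$. To obtain it, take a limit point of $\mu^0_{\Lambda_n}$ or
$\mu^+_{\Lambda_n}$, and then a limit point of the averages of its translates.

\section{Phase structure of the disordered region}\label{RES}

We can now state our results. The total variation distance between the marginals of
two measures on a set $\Delta$ is denoted by $\|\cdot\|_\Delta$.

\paragraph{Uniqueness and symmetry}

\begin{theorem}\label{UNIQ}
 Let $-1\le y\le1$ and $1+2x+y\le0$. Then for every $\beta\in(0,\infty)$ the BEG model
 on $\Z^2$ has exactly one Gibbs measure. If $1+2x+y<0$, then there are also
 $c,C>0$, depending on $x,y,\beta$, such that for all finite
 $\Delta\subset\Lambda$ and all $\xi,\xi'$
 \begin{equation}\label{WM}
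  \|\mu^\xi_\Lambda-\mu^{\xi'}_\Lambda\|_\Delta\le
  C\sum_{v\in\Delta}e^{-c\dist(v,\Lambda^c)} .
 \end{equation}
\end{theorem}

Together with \cite{Rep} this gives uniqueness at all temperatures on
${\cal D}\cap\{y\le1\}$. Taking $y=0$, we see that the planar Blume--Capel model
$H=-\sum\sigma_u\sigma_v+\delta\sum\sigma_v^2$ has a unique Gibbs measure at every
positive temperature whenever $\delta\ge2$. Thus its transition line, which ends at
$\delta=2$ at zero temperature, never returns to that value.

\begin{theorem}\label{SYMM}
 Let $1\le y\le3$, $1+2x+y\le0$ and $(x,y)\ne(-2,3)$. Then for every
 $\beta\in(0,\infty)$ all Gibbs measures are invariant under $\sigma\mapsto-\sigma$.
 For fixed $y$ and $\beta$, the Gibbs measure is unique for all but countably many
 such $x$.
\end{theorem}

The excluded point is the zero-field three-state Potts model, which is ordered at low
temperatures.

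\paragraph{Order beyond the Potts point}

\begin{theorem}\label{ORDER}
 There is an absolute constant $\beta_0$ with the following property. If $y>3$,
 $\beta\ge\beta_0$ and
 \begin{equation}\label{WINDOW}
  0\le-(1+2x+y)<\frac{y-3}{32}\,e^{-2\beta(1+y)},
 \end{equation}
 then there is a translation invariant Gibbs measure with positive magnetisation. In
 particular the Gibbs measure is not unique.
\end{theorem}

This is what the low-temperature selection of dominant ground states \cite{BS}
predicts, since for $y>3$ the cheapest excitation is a minus spin among plus spins, or
the reverse. We give a direct proof because it shows that the preceding theorem is
sharp. The three theorems together yield

\begin{corollary}\label{SHARP3}
 Fix $y\ge-1$. The spin-flip symmetry is broken for some $\beta$ and some $x$ with
 $(x,y)\in{\cal D}$ if and only if $y>3$.
\end{corollary}

\begin{remark}
 We do not know whether the countable exceptional set in Theorem \ref{SYMM} is empty.
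 Our proof shows that at an exceptional point the density of zeros would jump, with no
 sign order on either side. At $y=3$ this would be a first-order transition of the
 planar three-state Potts model in a field favouring one colour.
\end{remark}

\paragraph{The percolation theorem}
Theorems \ref{UNIQ} and \ref{SYMM} are deduced from the following statement, which
needs no monotonicity and places no restriction on $z_-$.

\begin{theorem}\label{PERC}
 Let $0<b\le a\le1$, $0<z_+\le1$ and $z_->0$, and assume that $b<a$ or $z_+<1$. Then
 under every translation invariant Gibbs measure there is almost surely no infinite
 path of plus spins.
\end{theorem}

\section{Proof of the percolation Theorem \ref{PERC}}\label{PPERC}

Fix a translation invariant Gibbs measure and let $\P$ be the joint law of the spins
and the Potts bonds $\omega$ of Subsection \ref{POTTS}. We first consider
$\omega$-clusters and then pass to clusters of spins.

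\paragraph{Infinite bond clusters}

\begin{lemma}\label{NOBOND}
 Almost surely no infinite $\omega$-cluster has spin $+$.
\end{lemma}

Let $X$ consist of the spins and bonds in $\Lambda_n$. Let $\Phi$ keep the bonds and
give spin $0$ to every plus cluster of $\omega|_{\Lambda_n}$ that meets $R_n$. A
preimage is determined by the set of sites of $R_n$ that were plus, so $\Phi$ is at most
$2^{8n}$-to-one. Let $N$ be the number of recoloured sites and $M$ the number of edges
inside $\Lambda_n$ joining them to minus spins. By (\ref{JOINT}),
$W(\Phi X)/W(X)=z_+^{-N}(a/b)^M$. Lemma \ref{SURF} therefore gives
\begin{equation}\label{NM}
 \log(1/z_+)\,\E N+\log(a/b)\,\E M=O(n),
\end{equation}
and both terms on the left are non-negative.

Let $I$ be the union of the infinite $\omega$-clusters with spin $+$, and suppose that
$\P(0\in I)>0$. All sites of $I\cap\Lambda_n$ are recoloured, so
$\E N\ge|\Lambda_n|\,\P(0\in I)$. This contradicts (\ref{NM}) if $z_+<1$.

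It remains to treat the case $b<a$. With positive probability some neighbour of the
origin lies in an infinite plus cluster of $\omega$ restricted to $\Z^2\setminus\{0\}$.
This event depends neither on $\sigma_0$ nor on the bonds at the origin. By finite
energy, the probability $\gamma$ that $\sigma_0=-$ and the origin has a neighbour in $I$
is positive. Then $\E M\ge\gamma|\Lambda_{n-1}|$, again contradicting (\ref{NM}). Hence
$\P(0\in I)=0$, and the lemma follows by translation invariance. $\Box$

\paragraph{Independent colouring}
By Lemma \ref{NOBOND} all plus spins lie in cells. Our assumptions give $r(C)\le1$ in
Lemma \ref{CELLS}. Thus, conditionally on ${\cal G}$, the set of plus spins is a union
of disjoint finite sets, each included independently with probability at most $1/2$.
Under $\P(\cdot\mid{\cal G})$ we therefore have the following three properties.
\begin{description}
 \item{\bf (P1)} Each site is plus with probability at most $1/2$.
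 \item{\bf (P2)} Events which are decreasing in the set of plus spins are positively
       correlated, by Harris' inequality.
 \item{\bf (P3)} The set of non-plus spins stochastically dominates the set of plus
       spins.
\end{description}
Moreover, by Kolmogorov's zero-one law, the conditional probability that an infinite
plus path exists is $0$ or $1$. Suppose, for a contradiction, that it equals $1$ on an
event of positive probability.

\paragraph{Four alternating rays}
The next step is the argument of \cite{GHZ} in our setting. For a given $n\ge 1$, a
{\it ray} is an infinite self-avoiding path which starts in $R_n$ and stays in
$\{\|v\|_\infty\ge n\}$. For $J\subset R_n$ put
$$ F(J)=\P(\mbox{no ray of plus spins starts in }J\mid{\cal G}). $$
By {\bf (P1)} and {\bf (P2)},
\begin{equation}\label{FF}
 F(\{v\})\ge1/2,\qquad F(J\cup J')\ge F(J)F(J').
\end{equation}
If an infinite plus cluster meets $\Lambda_n$, then it contains a ray. Hence, with
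$\varepsilon=1/5$, we can fix $n$ so that the ${\cal G}$-measurable event
$\{F(R_n)\le\varepsilon^4/8\}$ has positive probability. We work on this event.

List the sites of $R_n$ in cyclic order, and let $J_1$ be the shortest initial arc with
$F(J_1)\le\varepsilon$. By (\ref{FF}) we have $F(J_1)>\varepsilon/2$, and then
$F(R_n\setminus J_1)\le\varepsilon^3/4$. Repeat this twice on the remaining arc. We
obtain a partition of $R_n$ into consecutive non-empty arcs $J_1,\ldots,J_4$ with
$F(J_i)\le\varepsilon$ for all $i$. By {\bf (P3)}, each arc is also the starting place
of a ray of non-plus spins with conditional probability at least $1-\varepsilon$. So,
with conditional probability at least $1-4\varepsilon>0$, plus rays start in $J_1$ and
$J_3$ and non-plus rays start in $J_2$ and $J_4$.

Consequently the following event has positive probability: there are sites
$u_1,u_2,u_3,u_4$, in cyclic order on $R_n$, such that plus rays start at $u_1,u_3$ and
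non-plus rays start at $u_2,u_4$. This event does not depend on the spins in
$\Lambda_{n-1}$. By finite energy it occurs with positive probability together with
$\sigma\equiv0$ on $\Lambda_{n-1}$.

\paragraph{Completing the proof of Theorem \ref{PERC}}
On the last event $u_1$ and $u_3$ lie in different plus clusters. Otherwise a
self-avoiding plus path would join them, and it would avoid the open square
$(-n,n)^2$. Together with the straight segments from $u_1$ and $u_3$ to the origin, it
would form a Jordan curve separating $u_2$ from $u_4$. The non-plus ray starting inside
this curve could not leave it, which is impossible.

Thus there are two infinite plus clusters with positive probability. But the
Burton--Keane theorem \cite{BK} states that a translation invariant site percolation on
$\Z^d$ with finite energy has almost surely at most one infinite cluster. This
contradiction proves the theorem. $\Box$

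\section{Proofs of Theorems \ref{UNIQ} and \ref{SYMM}}\label{PUNIQ}

\paragraph{Proof of Theorem \ref{UNIQ}}
By (\ref{RANGES}) we have $z\le1$ and $b\le a^2$, so the spins are monotone. Also $b<a$,
since $b<1$ and $b\le a^2$. Write $u\leftrightarrow A$ if a path of plus spins joins $u$
to the set $A$, and put
\begin{equation}\label{THETA}
 \theta_n=\mu^+_{\Lambda_{2n}}(0\leftrightarrow R_n),\qquad n\ge0 .
\end{equation}
For each fixed $m$ we have $\limsup_n\theta_n\le\mu^+(0\leftrightarrow R_m)$. Theorem
\ref{PERC}, applied to $\mu^+$, now gives
\begin{equation}\label{THETA0}
 \lim_{n\to\infty}\theta_n=0 .
\end{equation}

Under $\mu^+_{\Lambda_{2n}}$, reveal the set $A$ of sites joined to $\Lambda_{2n}^c$ by
plus paths, together with the spins of its neighbours. These neighbours have spins at
most $0$, and they bound the unrevealed region. By monotonicity and the spin-flip
symmetry of the zero boundary condition, the conditional mean of $\sigma_0$ is at most
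$0$ when $0\notin A$. Hence
$$ \mu^+_{\Lambda_{2n}}(\sigma_0)\le\mu^+_{\Lambda_{2n}}(0\in A)\le\theta_n . $$
It follows that $\mu^+_\Lambda(\sigma_v)\le\theta_n$ whenever
$v+\Lambda_{2n}\subset\Lambda$. A monotone coupling of $\mu^\xi_\Lambda$ and
$\mu^+_\Lambda$ yields
\begin{equation}\label{COUP}
 \|\mu^\xi_\Lambda-\mu^+_\Lambda\|_\Delta
 \le\sum_{v\in\Delta}\left[\mu^+_\Lambda(\sigma_v)-\mu^-_\Lambda(\sigma_v)\right]
 =2\sum_{v\in\Delta}\mu^+_\Lambda(\sigma_v).
\end{equation}
By (\ref{THETA0}) the right-hand side tends to $0$ as $\Lambda\uparrow\Z^2$, which
proves uniqueness. The bound (\ref{WM}) follows from (\ref{COUP}) and the next lemma,
whose proof is given in Section \ref{PSHARP}. $\Box$

\begin{lemma}\label{EXPDEC}
 If $b\le a^2$ and $z<1$, then $\theta_n\le Ce^{-cn}$ for some $c,C>0$ and all $n$.
\end{lemma}

\paragraph{Proof of Theorem \ref{SYMM}}
Here $a^2\le b\le a$ and $z\le1$, and at least one of the inequalities $b\le a$,
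$z\le1$ is strict. We use the sign bonds of Subsection \ref{SIGN}. The measure $\phi^+$
comes from a translation invariant Gibbs measure. By Theorem \ref{PERC}, applied to
this measure and to its spin flip, there is no infinite path of plus spins or of minus
spins. So $\phi^+$ has no infinite $\eta$-cluster.

Let $\mu$ be any Gibbs measure. By {\bf (M1)} and the DLR equations,
$\phi_\mu\preceq\phi^+$. All $\eta$-clusters are therefore finite under $\mu$. Given
$(\tau,\eta)$, the signs of all clusters with $\tau=1$ are then independent and fair.
This proves that $\mu$ is invariant under the spin flip, and also that $\mu$ is
determined by $\phi_\mu$.

To prove the second assertion, let $U_n$ be the set of sites of $\Lambda_n$ which are
not joined to $\Lambda_n^c$ by an open path. Since all clusters are finite,
$U_n\uparrow\Z^2$ almost surely. The event $\{U_n=U\}$ requires the edges between $U$
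and $\partial U$ to be closed, and otherwise depends only on edges outside $E_U$. Given
this event and the spins $\xi$ outside $U$, the law of $(\tau,\eta)$ in $U$ is thus
$\phi_U^\xi$ conditioned on closed boundary edges. We draw two conclusions.
\begin{itemize}
 \item Let $f\ge0$ be an increasing local function of $(\tau,\eta)$ and let $\Delta$ be
       a box containing its support. By {\bf (M2)} and {\bf (M3)},
       $\phi_\mu(f)\ge\phi_\mu(U_n\supset\Delta)\,\phi^0_\Delta(f)$. Letting first
       $n\to\infty$ and then $\Delta\uparrow\Z^2$, we get
       \begin{equation}\label{SAND}
        \phi^0\preceq\phi_\mu\preceq\phi^+ .
       \end{equation}
 \item Given $\tau$ and $U_n$, formula (\ref{PSI}) shows that the bonds in $U_n$ follow
       the free random-cluster measure, with edge parameter $1-b$ and cluster weight
       $2$, on the graph induced by $U_n\cap\{\tau=1\}$. These measures increase with
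       the graph to the free measure on the graph induced by $\{\tau=1\}$. So the
       conditional law of $\eta$ given $\tau$ is that free measure, and $\mu$ is
       determined by the law of $\tau$ alone.
\end{itemize}

Fix $y$ and $\beta$. Then $a$ and $b$ are fixed and $\log z$ is an affine function of
$x$. By convexity, the pressure is differentiable in $\log z$ for all but countably
many $x$. For such $x$ we have $\phi^0(\tau_v)=\phi^+(\tau_v)$ for all $v$, because both
measures come from translation invariant Gibbs measures. By (\ref{SAND}) and a monotone
coupling, the law of $\tau$ is then the same for all Gibbs measures. Hence there is only
one Gibbs measure. $\Box$

\section{Proof of Theorem \ref{ORDER}}\label{PORDER}

Now $a<b$ and $z\le1$. Since $\log(b/a)=\beta(y-3)/2$, condition (\ref{WINDOW}) reads
\begin{equation}\label{WIN2}
 0\le\log(1/z)<\tfrac18\,a^4\log(b/a).
\end{equation}
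The right-hand side is at most $\frac18a^4\log(1/a)<\log2$, so $z\ge1/2$. We choose
$\beta_0$ so that $b$ is smaller than a suitable absolute constant. Below, $K$ and $C$
are absolute constants.

\paragraph{Contour estimates}
Call an edge {\it broken} if its endpoints carry different spins, and {\it mixed} if
exactly one of them carries spin $0$. Mixed edges have weight $a$ and broken edges have
weight at most $b$.

On a torus of even side $L$, a nearest-neighbour model is reflection positive with
respect to reflections in lines of sites. The chessboard estimate \cite{FILS}, see also
\cite[Chapter 10]{FV}, then states the following. The probability that given distinct
plaquettes carry given spin patterns is at most the product of the numbers
$p_j^{1/L^2}$, where $p_j$ is the probability of the configuration obtained by
spreading the $j$-th pattern over the torus by reflections. The partition function is
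at least $1$ and $z\le1$. So $p_j^{1/L^2}$ is at most the product of $w^{1/2}$ over the
four edges of the pattern. Each edge lies in two plaquettes, and a plaquette has $81$
patterns. Thus, with $K=81^2$, for disjoint finite edge sets $\Gamma,\Gamma'$,
\begin{equation}\label{CHESS}
 \mu(\mbox{all edges of $\Gamma$ are mixed, all edges of $\Gamma'$ are broken})
 \le(Ka)^{|\Gamma|}(Kb)^{|\Gamma'|}.
\end{equation}
From now on $\mu$ is a limit point of the torus measures. It is a Gibbs measure on
$\Z^2$, invariant under translations and under the spin flip, and it satisfies
(\ref{CHESS}).

Take $3Kb\le1/2$. Then almost surely no infinite self-avoiding dual path crosses only
broken edges. The dual boundary of the set of sites with a given spin is therefore an
edge-disjoint union of finite circuits. If $\sigma_u\ne\sigma_t$, one of the circuits
bounding the set of sites with spin $\sigma_t$ encloses exactly one of $u$ and $t$. It
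crosses only broken edges, and only mixed edges if $\sigma_t=0$. A site is enclosed by
at most $\ell3^\ell$ circuits of length $\ell\ge4$. So (\ref{CHESS}) gives, for all sites
$u,t$ and every neighbour $v$ of $u$,
\begin{equation}\label{PEI}
 \mu(\sigma_u\ne\sigma_t)\le Cb^4,\qquad
 \mu(\sigma_u=+,\ \sigma_v=-,\ \sigma_t=0)\le Ca^4b .
\end{equation}
In the second bound the factor $b$ comes from the edge $uv$, which is broken but not
mixed.

Let $\rho_-,\rho_0,\rho_+$ be the limiting densities of the three spin values in
$\Lambda_n$. They exist almost surely by the ergodic theorem, and they are translation
invariant and tail measurable. Averaging (\ref{PEI}) over sites, we obtain
\begin{equation}\label{DENS}
 \mu(\rho_+\rho_-)\le Cb^4,\qquad
 \mu\left(\rho_0\,\ind\{\sigma_u=+,\ \sigma_v=-\}\right)\le Ca^4b .
\end{equation}

\paragraph{Instability of the zero phase}
We claim that $\mu(\rho_0\ge1/2)<1/2$. Suppose not, and let
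$\nu=\mu(\cdot\mid\rho_0\ge1/2)$. This is a translation invariant Gibbs measure with
$\nu\le2\mu$. For neighbours $u,v$, the second bound in (\ref{DENS}) gives
$$ \nu(\sigma_u=+,\ \sigma_v=-)\le4Ca^4b . $$
On the other hand $\nu(\sigma_v=0)\ge1/2$, and by (\ref{CHESS}) some edge at $v$ is
mixed with $\nu$-probability at most $8Ka\le1/4$. So all four neighbours of $v$ have
spin $0$ with $\nu$-probability at least $1/4$. The DLR equation at $v$ now yields
$$ \nu(\sigma_u=0,\ \sigma_v=-)\ge\frac14\cdot\frac{za^4}{1+2za^4}\ge\frac{a^4}{16}. $$
For small $b$ we conclude that
\begin{equation}\label{GAP}
 \nu(\sigma_u=0,\ \sigma_v=-)-\nu(\sigma_u=+,\ \sigma_v=-)\ge a^4/32 .
\end{equation}

Let $\Phi$ be the bijection exchanging the spin values $0$ and $+$ throughout
$\Lambda_n$. Let $N_c$ count the sites of $\Lambda_n$ with spin $c$, and let $N_{c-}$
count the edges inside $\Lambda_n$ with spins $c$ and $-$. Then
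$$ \log\frac{W(\Phi X)}{W(X)}=(N_0-N_+)\log z+(N_{0-}-N_{+-})\log(b/a). $$
Take expectations under $\nu$, divide by $|\Lambda_n|$ and let $n\to\infty$. Each site
has four neighbours, so (\ref{GAP}) and Lemma \ref{SURF} give
$\log z+\frac18a^4\log(b/a)\le0$. This contradicts (\ref{WIN2}) and proves the claim.

\paragraph{Completing the proof of Theorem \ref{ORDER}}
By the claim and (\ref{DENS}), for small $b$,
$$ \mu\left((\rho_+-\rho_-)^2\right)=\mu\left((1-\rho_0)^2\right)-4\mu(\rho_+\rho_-)
   \ge\tfrac18-4Cb^4>0 . $$
By the spin-flip symmetry of $\mu$, the tail event $\{\rho_+>\rho_-\}$ has positive
probability. Conditioning on it gives a translation invariant Gibbs measure with
positive magnetisation. Its spin flip is a different Gibbs measure. $\Box$

\section{Proof of Lemma \ref{EXPDEC}}\label{PSHARP}

We follow the decision tree method of Duminil-Copin, Raoufi and Tassion, and use two of
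their results \cite[Theorem 1.1 and Lemma 3.1]{DRT}. A strictly positive measure on
$\{0,1\}^V$, with $V$ finite, is {\it monotonic} if the conditional probability that a
coordinate equals $1$, given the values of any set of other coordinates, increases with
these values.
\begin{description}
 \item{\bf (S1)} Let $\chi$ have a monotonic law and let $f$ be an increasing
       $\{0,1\}$-valued function of $\chi$. If a decision tree determines $f$ and
       reveals the coordinate $v$ with probability $\delta_v$, then
       $\operatorname{Var}f\le\sum_v\delta_v\Cov(f,\chi_v)$.
 \item{\bf (S2)} Let $f_n$ be a convergent and uniformly bounded sequence of
       non-negative increasing differentiable functions on $[0,h_0]$, with
       $f_n'\ge nf_n/\sum_{k<n}f_k$ for $n\ge1$. Then there is $h_1\in[0,h_0]$ such
       that $f_n(h)$ decays exponentially in $n$ for $h<h_1$, while
       $\lim_nf_n(h)\ge h-h_1$ for $h>h_1$.
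\end{description}

Put $h_0=\log(1/z)>0$. For $h\in[0,h_0]$ define $\theta_n(h)$ by (\ref{THETA}) in the
model with $z_+=ze^h\le1$ and $z_-=z$. The spins are still monotone and Theorem
\ref{PERC} still applies. So, exactly as in (\ref{THETA0}), $\theta_n(h)\to0$ for every
$h\in[0,h_0]$. Let $\chi_v=\ind\{\sigma_v=+\}$. Conditioning on $\chi_v$ restricts
$\sigma_v$ to one of the intervals $\{-,0\}$ and $\{+\}$. Hence the law of $\chi$ under
$\mu^+_{\Lambda_{2n}}$ is monotonic. With $f=\ind\{0\leftrightarrow R_n\}$ we have
$$ \theta_n'(h)=\sum_{v\in\Lambda_{2n}}\Cov(f,\chi_v), $$
and all terms of the sum are non-negative.

For $1\le k\le n$ consider the decision tree which reveals $\chi$ on $R_k$ and then
explores the plus clusters of $R_k$ within $\Lambda_n$. It determines $f$. It reveals a
site $v\in\Lambda_n$ only if $v\in R_k$ or some neighbour $u\in\Lambda_n$ of $v$
satisfies $u\leftrightarrow R_k$. Put
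$j=\lfloor\frac12|k-\|u\|_\infty|\rfloor$. Then $j\le n-1$ and
$u+\Lambda_{2j}\subset\Lambda_{2n}$. By monotonicity in the domain, the event
$u\leftrightarrow R_k$ has probability at most $\theta_j$. For a given $u$, each $j$
arises from at most four values of $k$. Summed over $k$, the probabilities of revealing
$v$ are thus at most $1+16S_n$, where $S_n=\sum_{j<n}\theta_j$. Summing {\bf (S1)} over
$k$, we get
$$ n\,\theta_n(1-\theta_n)\le(1+16S_n)\,\theta_n' . $$

By finite energy, $1-\theta_n$ and $S_n\ge\theta_0$ are bounded away from zero,
uniformly in $n\ge1$ and $h\in[0,h_0]$. Therefore $\theta_n'\ge c_0n\theta_n/S_n$ for
some $c_0>0$, and {\bf (S2)} applies to $f_n=\theta_n/c_0$. The limit of $f_n$ vanishes
on the whole of $[0,h_0]$, which forces $h_1=h_0>0$. Hence $\theta_n(0)$ decays
exponentially. $\Box$

\end{document}
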